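\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\divg}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}

\title[The Whitney sphere as a self-shrinker]
{A short proof that the Whitney sphere is a self-shrinker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, coordinate-free proof of the theorem of Chen and Warren
that the Hamiltonian gradient flow of volume shrinks the Whitney sphere in
$\C^n$ homothetically. After multiplication by a phase, the position vector
of the sphere is a tangent gradient field. The theorem follows from one
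derivative of this identity and a symmetry. The same identity also gives
the shrinker equation for their tori in $\C^2$.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we derive the shrinker equation of the Whitney sphere from a
single first-order identity. The flow in question moves a Lagrangian
immersion $F\colon M^n\to\C^n$ by
\begin{equation}\label{eq:flow}
\partial_tF=J\nabla_g\divg_g(JH).
\end{equation}
Here $J$ is multiplication by $i$, $g$ is the induced metric, and $H$ is
the trace of the second fundamental form. Chen and Warren \cite{CWflow}
studied \eqref{eq:flow} as a way of deforming $F$ towards the Hamiltonian
stationary immersions of Oh \cite{Oh}. Writing $F^\perp$ for the normal
part of the position vector, we call $F$ a \emph{self-shrinker} with
constant $c>0$ when
\[
J\nabla_g\divg_g(JH)=-cF^\perp .
\]

On the unit sphere $\Sn\subset\R^n\times\R$, with points $(u,s)$, the
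Whitney immersion is
\begin{equation}\label{eq:whitney}
W(u,s)=\frac{1+is}{1+s^2}\,u=\frac{u}{1-is}.
\end{equation}
Under mean curvature flow it develops a type-II singularity, described by
Savas-Halilaj and Smoczyk \cite{SS}. Under \eqref{eq:flow} it keeps its
shape. For $n=1$, where $W$ is the Bernoulli lemniscate and
\eqref{eq:flow} is curve diffusion, this is due to Edwards et al.\
\cite[Section~6]{Edwards}. The general case is the main theorem of
Chen and Warren \cite[Theorem~1]{CW}.

\begin{theorem}[Chen--Warren]\label{thm:main}
In each dimension $n\geq1$, the map $W$ is a Lagrangian immersion and
\begin{equation}\label{eq:soliton}
J\nabla_g\divg_g(JH)=-2n(n+2)W^\perp .
\end{equation}
\end{theorem}

The proof in \cite{CW}, the only earlier one we know for $n\geq2$, passes
to a stereographic chart. There it computes the metric, a primitive of the
Liouville form, the Lagrangian angle (from a complex determinant), and the
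Laplacian of the angle. A criterion comparing the Laplacian with the
primitive then gives \eqref{eq:soliton}.

Our proof needs none of these computations, and neither the chart nor the
criterion. We apply the quotient rule to \eqref{eq:whitney} and find that
$\alpha=\arctan s$ satisfies
\begin{equation}\label{eq:key}
\nabla_g\alpha=ie^{2i\alpha}W .
\end{equation}
The right side can be differentiated in $\C^n$ at sight, and this gives the
left side of \eqref{eq:soliton}. Solving \eqref{eq:key} for $W$ gives the
right side. No result from the literature is used.

Identity \eqref{eq:key} has a counterpart in \cite{CW}. The formulas for
the tangential and normal parts of $F$ in the proof of
\cite[Theorem~4]{CW} are equivalent to it. They are deduced there from a
Legendrian lift and integrated to prove rigidity. Our contribution is to
obtain \eqref{eq:key} directly and to get Theorem~\ref{thm:main} by
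differentiating it. The field $\nabla_g\alpha$ is closed and conformal, and
the study of the Whitney sphere through such fields goes back to Castro and
Urbano \cite{CU} and Ros and Urbano \cite{RU}.

The method also applies to the tori of \cite[Theorem~2(ii)]{CW}. Given
positive integers $N,m_1,m_2$, put $a=\sqrt{N+1}$ and $b=\sqrt N$, and for
$\sigma,\tau\in\R/2\pi\mathbb{Z}$ let
\begin{equation}\label{eq:torus}
z(\sigma)=\frac{(a+be^{i\sigma})^{N+1}}{(b+ae^{i\sigma})^{N}},\qquad
\psi(\tau)=
\frac{\bigl(\sqrt{m_2}\,e^{im_1\tau},\sqrt{m_1}\,e^{-im_2\tau}\bigr)}
{\sqrt{m_1+m_2}} .
\end{equation}

\begin{theorem}[Chen--Warren]\label{thm:tori}
The map $F=z(\sigma)\psi(\tau)$ is a Lagrangian immersion into $\C^2$ and a
self-shrinker with constant $4/[N(N+1)]$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{subsec:whitney}.
Section~\ref{subsec:tori}, which is not needed for that proof, treats the
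tori.

\smallskip

\noindent\textbf{AI Usage Statement:} This note was written by an AI
system. Its proofs have not been checked in a proof assistant.

\section{Proofs and geometric consequences}

Once a map is known to be an immersion, we identify tangent vectors with
their images in $\C^n$. Let $D$ be ordinary differentiation of
$\C^n$-valued functions, so that $D_XF=X$, and let $\ip{\cdot}{\cdot}$ be
the real inner product. The Lagrangian condition says that $J$ exchanges
the tangent and normal spaces. For a tangent field $Y$ and a local
orthonormal tangent frame $e_1,\dots,e_n$, we then have
\begin{equation}\label{eq:traces}
\divg_gY=\sum_j\ip{D_{e_j}Y}{e_j},\qquad
\ip{H}{JY}=\sum_j\ip{D_{e_j}Y}{Je_j}.
\end{equation}
The first formula is the definition of divergence. For the second,
differentiate $\ip{e_j}{JY}=0$ along $e_j$ and sum, using
$H=\sum_j(D_{e_j}e_j)^\perp$.

\subsection{The Whitney sphere}\label{subsec:whitney}

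For $\alpha=\arctan s$ we have
\begin{equation}\label{eq:alpha}
e^{2i\alpha}=\frac{1+is}{1-is},\qquad
|W|^2=\frac{1-s^2}{1+s^2}=\cos2\alpha .
\end{equation}

\begin{lemma}[Gradient identity]\label{lem:key}
The map $W$ is a Lagrangian immersion and satisfies \eqref{eq:key}.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The tangent space of $\Sn$ at $(u,s)$ is spanned by the vectors $(w,0)$
with $w\perp u$ and the meridian vector $v=(-su,1-s^2)$. At the poles,
$v=0$ and $w$ ranges over $\R^n$. The quotient rule gives
\begin{equation}\label{eq:dW}
dW(w,0)=\frac{w}{1-is},\qquad
dW(v)=\frac{i-s}{(1-is)^2}\,u=ie^{2i\alpha}W .
\end{equation}
So at every point the image of $dW$ is spanned by nonzero complex multiples
of the vectors of an orthogonal basis of $\R^n$. Hence $W$ is a Lagrangian
immersion. The one-forms $d\alpha$ and $g(v,\cdot)$ both vanish on each
$(w,0)$, and
\[
d\alpha(v)=\frac{1-s^2}{1+s^2}=|W|^2=g(v,v).
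\]
Thus $v=\nabla_g\alpha$, and \eqref{eq:dW} gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi=\nabla_g\alpha=ie^{2i\alpha}W$, so that $|\xi|^2=\cos2\alpha$ by
\eqref{eq:alpha}. For tangent $X$, the product rule gives
\begin{equation}\label{eq:derivative}
D_X\xi=ie^{2i\alpha}X+2i\,d\alpha(X)\,\xi
=-\sin2\alpha\,X+\cos2\alpha\,JX+2\ip{\xi}{X}J\xi .
\end{equation}
The traces \eqref{eq:traces} are therefore
\begin{equation}\label{eq:two-traces}
\divg_g\xi=-n\sin2\alpha,\qquad
\ip{H}{J\xi}=n\cos2\alpha+2|\xi|^2=(n+2)|\xi|^2 .
\end{equation}

Symmetry gives the direction of $H$. Every $Q\in O(n)\subset U(n)$
satisfies $W(Qu,s)=QW(u,s)$, and hence $H(Qu,s)=QH(u,s)$. At a point with
$u\neq0$, choose $Q$ fixing $u$ and equal to $-1$ on its orthogonal
complement. Then $H$ lies in the fixed space $\C u=\C\xi$ of $Q$, and,
being normal, it is a real multiple of $J\xi$. By \eqref{eq:two-traces},
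and by continuity at the poles,
\begin{equation}\label{eq:H}
H=(n+2)J\xi .
\end{equation}

It follows that $\divg_g(JH)=n(n+2)\sin2\alpha$, so
\[
J\nabla_g\divg_g(JH)=2n(n+2)\cos2\alpha\,J\xi .
\]
Finally, $W=-ie^{-2i\alpha}\xi=-\sin2\alpha\,\xi-\cos2\alpha\,J\xi$ has
normal part $W^\perp=-\cos2\alpha\,J\xi$. Comparing the two gives
\eqref{eq:soliton}.
\end{proof}

\begin{remark}[The constant and the conformal field]
In the constant $2n(n+2)$, the factors $n$ and $n+2$ come from the
tangential and normal traces of \eqref{eq:derivative}, and the factor $2$
comes from the phase $e^{2i\alpha}$. The tangential part of
\eqref{eq:derivative} reads $\nabla_g^2\alpha=-\sin2\alpha\,g$. With
\eqref{eq:H}, this recovers the known fact that $JH$ is a closed conformal
field on the Whitney sphere \cite{RU}.
\end{remark}

\begin{remark}[The Lagrangian angle]
Formula \eqref{eq:H} is also known; see \cite[Section~2.1]{SS} and
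\cite[Section~2.1]{CW}. A reader who grants the formula
$H=J\nabla_g\theta$ for the Lagrangian angle $\theta$ \cite{HL} can read it
off from \eqref{eq:dW}, and skip both the second trace and the symmetry
argument. Indeed, away from the poles, $n-1$ of the complex multiples in
\eqref{eq:dW} have argument $\alpha$ and the last has argument
$3\alpha+\pi/2$. Hence $\theta=(n+2)\alpha+\pi/2$ modulo $\pi$.
\end{remark}

\subsection{Self-shrinking tori}\label{subsec:tori}

Here $\sigma$ takes the place of $2\alpha$, and a circle symmetry takes the
place of $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Let $P=ab$, $A=a^2+b^2$ and $\rho=A+2P\cos\sigma>0$. The numbers
$a+be^{i\sigma}$ and $b+ae^{i\sigma}$ both have squared modulus $\rho$, and
their product is $e^{i\sigma}\rho$. Hence $|z|^2=\rho$ and, as $a^2-b^2=1$,
\[
\frac{z'}{z}
=iPe^{i\sigma}\Bigl(\frac{a}{a+be^{i\sigma}}-\frac{b}{b+ae^{i\sigma}}\Bigr)
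=\frac{iPe^{i\sigma}}{\rho}.
\]
With $B=\operatorname{diag}(im_1,-im_2)$, the vector $\psi'=B\psi$ is
Hermitian orthogonal to the unit vector $\psi$ and has squared length
$m_1m_2$. The fields
\[
\xi=\frac{\rho}{P}F_\sigma=ie^{i\sigma}F,\qquad K=F_\tau=BF
\]
are thus Hermitian orthogonal, with $|\xi|^2=\rho$ and $|K|^2=m_1m_2\rho$.
So $F$ is a Lagrangian immersion. Since $d\sigma(K)=0$ and
$P\,d\sigma(\xi)=|\xi|^2$, we obtain the analogue of \eqref{eq:key},
\[
P\,\nabla_g\sigma=\xi=ie^{i\sigma}F .
\]

Now $D_X\xi=ie^{i\sigma}X+P^{-1}\ip{\xi}{X}J\xi$ and $D_XK=BX$. An
orthonormal tangent basis is a unitary basis of $\C^2$, so for $Y=K$ the
sums \eqref{eq:traces} are the real and imaginary parts of
$\operatorname{tr}B$. Therefore
\[
\divg_g\xi=-2\sin\sigma,\quad
\ip{H}{J\xi}=\frac{2\rho-A}{P},\quad
\divg_gK=0,\quad
\ip{H}{JK}=m_1-m_2 .
\]
In the orthogonal basis $\xi,K$ this gives
\[
JH=-\frac2P\,\xi+\frac AP\,\frac{\xi}{\rho}
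-\frac{m_1-m_2}{m_1m_2}\,\frac K\rho .
\]
The last two terms are divergence free, because
$d\rho(\xi)=-2\rho\sin\sigma$ and $d\rho(K)=0$. Hence
$\divg_g(JH)=(4/P)\sin\sigma$. Since $F=-ie^{-i\sigma}\xi$ has normal part
$-\cos\sigma\,J\xi$, we conclude that
\[
J\nabla_g\divg_g(JH)=\frac4{P^2}\cos\sigma\,J\xi
=-\frac{4}{N(N+1)}F^\perp . \qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{CU}
I.~Castro and F.~Urbano,
\emph{Lagrangian surfaces in the complex Euclidean plane with conformal
Maslov form}, T\^ohoku Math. J. \textbf{45} (1993), 565--582.

\bibitem{CWflow}
J.~Chen and M.~Warren,
\emph{A geometric flow towards Hamiltonian stationary submanifolds},
arXiv:2403.13997 (2024).

\bibitem{CW}
J.~Chen and M.~Warren,
\emph{The Whitney sphere and tori as self-shrinkers},
arXiv:2611.33504 (2026).

\bibitem{Edwards}
M.~Edwards, A.~Gerhardt-Bourke, J.~McCoy, G.~Wheeler and V.-M.~Wheeler,
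\emph{The shrinking figure eight and other solitons for the curve diffusion
flow}, J. Elasticity \textbf{119} (2015), 191--211; arXiv:1505.02978.

\bibitem{HL}
R.~Harvey and H.~B.~Lawson, Jr.,
\emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{Oh}
Y.-G.~Oh,
\emph{Volume minimization of Lagrangian submanifolds under Hamiltonian
deformations}, Math. Z. \textbf{212} (1993), 175--192.

\bibitem{RU}
A.~Ros and F.~Urbano,
\emph{Lagrangian submanifolds of $\C^n$ with conformal Maslov form and the
Whitney sphere}, J. Math. Soc. Japan \textbf{50} (1998), 203--226.

\bibitem{SS}
A.~Savas-Halilaj and K.~Smoczyk,
\emph{Lagrangian mean curvature flow of Whitney spheres},
Geom. Topol. \textbf{23} (2019), 1057--1084; arXiv:1802.06304.

\end{thebibliography}

\end{document}
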